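\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Lk}{{\rm Lk}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}

\title{\bf Pseudomanifolds with complementarity in dimension 7\\ or with $d+7$ vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small
\noindent{\bf Abstract.} By results of Datta and of Bagchi and Datta, an $n$-vertex complementary weak pseudomanifold of dimension $d>0$, other than $\mathbb{R}P^2_6$ and $\mathbb{C}P^2_9$, has $d\geq 7$ and $n\geq d+7$. We settle both borderline cases: dimension 7 does not occur, and $n=d+7$ forces $(n,d)=(15,8)$. A normal pseudomanifold with complementarity and these parameters is shown to be a combinatorial manifold like the quaternionic projective plane. In arbitrary dimension we prove that $n\geq d+2\sqrt{d+2}$, and that the homologically singular set is either empty or of dimension at least $\lfloor d/2\rfloor$. No computer calculation is used.
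}

\section{Introduction and results}

All simplicial complexes in this paper are finite, and the empty set counts as a face. The vertex set of a complex $K$ is written $V(K)$, the number of its $i$-dimensional faces $f_i(K)$, and the link of a face $\sigma$ is $\Lk_K(\sigma)$. Homology has coefficients in $\ZZ_2$ unless stated otherwise, and $\beta_i$, $\tilde\beta_i$ are the ordinary and reduced Betti numbers.

A $d$-dimensional complex is a {\em weak pseudomanifold} if all its maximal faces ({\em facets}) have dimension $d$ and every $(d-1)$-face lies in precisely two of them. Its {\em strong components} are the classes of facets that can be joined through $(d-1)$-faces. It is a {\em normal pseudomanifold} if every face of dimension at most $d-2$ has a connected link. We call a non-empty face $\sigma$ {\em singular} if its link does not have the homology of a sphere of dimension $d-|\sigma|$. A weak pseudomanifold without singular faces is a {\em $\ZZ_2$-homology manifold}. If all vertex links are pl homeomorphic to the boundary of a $d$-simplex, it is a {\em combinatorial manifold}.

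\begin{defn}{\rm
A complex $K$ is {\em complementary} (or has {\em complementarity}) if, for every $\sigma\subseteq V(K)$, one and only one of $\sigma$ and $V(K)\setminus\sigma$ belongs to $K$.}
\end{defn}

Brehm and K\"uhnel \cite{bk1} showed that a combinatorial $d$-manifold other than a sphere needs at least $3d/2+3$ vertices, and that equality makes it a `manifold like a projective plane', of dimension 2, 4, 8 or 16. These extremal triangulations are complementary (Arnoux and Marin \cite{am}), and there are no other complementary combinatorial manifolds of positive dimension (Datta \cite{d1}). Examples are the projective planes $\mathbb{R}P^2_6$ and $\mathbb{C}P^2_9$, the 15-vertex 8-manifolds of \cite{bk2,g3}, and Gaifullin's 27-vertex 16-manifolds \cite{g1}.

Bagchi and Datta \cite{bd2} conjectured that every $n$-vertex $d$-dimensional complementary weak pseudomanifold has $d$ even and $n=3d/2+3$. They also conjectured that its Euler characteristic is 1 for $d\equiv 2$ and 3 for $d\equiv 0\pmod 4$. Their main theorem excludes $(n,d)=(12,6)$. Combined with Datta's earlier work \cite{d2}, it gives the following.

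\begin{prop}\label{known} {\rm (Datta \cite{d2}, Bagchi and Datta \cite{bd2}.)}
An $n$-vertex complementary weak pseudomanifold of dimension $d>0$ with $d\leq 6$ or $n\leq d+6$ is isomorphic to $\mathbb{R}P^2_6$ or $\mathbb{C}P^2_9$.
\end{prop}

We know of no later improvement; this is the form in which the result is used in \cite{g2,g3}. Our main result extends both ranges.

\begin{theo}\label{t1}
Let $M$ be an $n$-vertex complementary weak pseudomanifold of dimension $d>0$. If $d\leq 7$ or $n\leq d+7$, then $(n,d)$ is $(6,2)$, $(9,4)$ or $(15,8)$. In particular, no $7$-dimensional weak pseudomanifold is complementary.
\end{theo}

All three pairs occur. For the third one we prove:

\begin{theo}\label{t2}
Every $15$-vertex $8$-dimensional complementary normal pseudomanifold is a combinatorial manifold like the quaternionic projective plane. In particular, it has $490$ facets and Euler characteristic $3$.
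\end{theo}

The proofs use two results which hold in every dimension.

\begin{theo}\label{t3}
An $n$-vertex complementary weak pseudomanifold of dimension $d>0$ satisfies
$$d+2\sqrt{d+2}\leq n\leq 2d+2.$$
If $n=2d+2$ then $d=2$. If $n=2d+1$ then $d+3$ is a prime.
\end{theo}

\begin{theo}\label{t4}
Let $M$ be an $n$-vertex complementary weak pseudomanifold of dimension $d>0$ with no singular face of dimension $\geq\lfloor d/2\rfloor$. Then $M$ is a $\ZZ_2$-homology manifold, $d\in\{2,4,8,16\}$, $n=3d/2+3$ and $\chi(M)=2+(-1)^{d/2}$.
\end{theo}

Thus a counterexample to either conjecture of \cite{bd2} must have a singular face of dimension at least $\lfloor d/2\rfloor$.

\begin{remark}{\rm
We do not prove these conjectures in full. In dimension 8, the cases left open are $n=16$, $n=17$, and non-normal complexes with $n=15$.}
\end{remark}

\begin{remark}{\rm
A 15-vertex $\ZZ$-homology 8-manifold which is not a homology sphere is complementary (see \cite{g3}). So it is a combinatorial manifold by Theorem \ref{t2}. This is the case $d=8$ of a conjecture going back to \cite{am}, verified in \cite{g3} for symmetry groups of order greater than 3. This consequence needs only the last step of our proof, which rests on \cite{bd3}. The substance of Theorem \ref{t2} is that no homological hypothesis beyond connectedness of links is required.}
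\end{remark}

\begin{remark}{\rm
Several of our arguments develop ideas from \cite{bd2}. That paper compares face counts with the bound $\chi\leq 2$ for two-dimensional links, and it computes intersection numbers of facets from complementarity. Our Lemma \ref{cyc} is a homological version of its lemma on amicable partitions. The study of the complex complementary to a facet, in Section 4, goes back to \cite{bk1}. The positivity argument in Lemma \ref{lp} follows Delsarte's method \cite{de}.}
\end{remark}

\section{Preliminaries and Definitions.}

We write $A+v$ for $A\cup\{v\}$, $A-v$ for $A\setminus\{v\}$, and $K[W]$ for the subcomplex of $K$ consisting of the faces contained in $W$. The boundary of the simplex on a $(k+2)$-set $W$ is $S^k_{k+2}(W)$. It is the only $k$-dimensional weak pseudomanifold with at most $k+2$ vertices. The only 2-dimensional one with five vertices is the {\em bipyramid} $S^1_3*S^0_2$. Its two {\em apexes} form its only non-edge, and its {\em equator} $S^1_3$ does not bound a triangle.

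A non-empty family of $k$-subsets of a set $W$ will be called {\em closed on $W$} if every $(k+1)$-subset of $W$ contains no member or exactly two members. A closed family of pairs is the edge set of a complete bipartite graph with vertex set $W$. Closed families of triples were classified by Frankl and F\"uredi \cite{ff}; see also \cite{bd1}.

From now on $M$ is a complementary weak pseudomanifold of dimension $d>0$ on an $n$-set $V$. Links without a subscript are taken in $M$. Put $r=n-d-1$.

\begin{defn}{\rm
A {\em block} is the complement of a facet of $M$, so it has $r$ elements. For an $(r-1)$-set $S$ put
$$X(S)=\{v\notin S: S+v\mbox{ is a block}\},\qquad x(S)=|X(S)|,$$
and let $G(S)$ be the family of sets $B\setminus X(S)$, where $B$ is a block disjoint from $S$.}
\end{defn}

The next two lemmas are elementary translations of the definitions.

\begin{lemma}\label{basic}
\begin{enumerate}
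\item[$(a)$] A set is a non-face if and only if it contains a block. In particular, all sets of size less than $r$ are faces. Any two blocks meet, and the blocks form a closed family on $V$.
\item[$(b)$] If $A$ is a block, then the sets $X(A-a)$, $a\in A$, partition $V$.
\item[$(c)$] We have $2\leq r\leq d+1$. For each $(r-1)$-set $S$, the intersection of the blocks disjoint from $S$ is $X(S)$, and $x(S)\leq r-1$. The family $G(S)$ is closed on $V(\Lk(S))=V\setminus(S\cup X(S))$, and its members have no common point.
\end{enumerate}
\end{lemma}

\pf A set is a non-face exactly when its complement lies in a facet. If two blocks were disjoint, one of them would lie in a facet. The blocks in an $(r+1)$-set correspond to the facets through the complementary $d$-set. This gives $(a)$.

For $v\notin A$, the set $A+v$ contains just one block other than $A$. This gives $(b)$.

Since blocks are non-faces, $r\geq2$. By $(a)$, $r-1\leq d+1$. Equality would make every $(d+1)$-set a facet, so that $n=d+2$ and $r=1$. Hence $r\leq d+1$, and $S$ lies in at least two facets. The complements of the facets through $S$ are the blocks disjoint from $S$, and the union of these facets is $V\setminus X(S)$. Now $(c)$ follows from $(a)$. \eop

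\begin{lemma}\label{alex}
Let $V=T\sqcup Y\sqcup Z$, where $T$ and $Z$ are faces and $Y\neq\emptyset$. A set $\tau\subseteq Y$ belongs to $\Lk(T)$ if and only if $Y\setminus\tau$ does not belong to $\Lk(Z)$. Consequently
$$\tilde\beta_i(\Lk(T)[Y])=\tilde\beta_{|Y|-3-i}(\Lk(Z)[Y])\quad\mbox{for all }i.$$
\end{lemma}

\pf The sets $T\cup\tau$ and $Z\cup(Y\setminus\tau)$ are complementary. The formula is combinatorial Alexander duality. \eop

For a real function $h$ on the $k$-subsets of a set, let $Uh$ be the function on $(k+1)$-sets obtained by summing $h$ over subsets. Let $Dh$ be the function on $(k-1)$-sets obtained by summing $h$ over supersets. Let $(\Omega h)(S)$ be the sum of $h$ over the $k$-sets disjoint from the $k$-set $S$. We use the inner product $\langle g,h\rangle$ given by the average of $gh$.

We shall quote the following results.

\begin{prop}\label{johnson} {\rm (See \cite{de} and \cite[Chapter 6]{gm}.)}
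Let $2k\leq n$. The space of functions on the $k$-subsets of an $n$-set is an orthogonal sum $E_0\oplus\dots\oplus E_k$. Here $E_0\oplus\dots\oplus E_i$ is spanned by the indicator functions of the families $\{S:S\supseteq T\}$ with $|T|=i$. On $E_j$, the operators $DU$, $UD$ and $\Omega$ act respectively by
$$(k+1-j)(n-k-j),\qquad (k-j)(n-k+1-j),\qquad (-1)^j\binom{n-k-j}{k-j}.$$
In particular, $U$ is injective when $2k<n$.
\end{prop}

\begin{prop}\label{lbt}
$(a)$ {\rm (Fogelsanger \cite{fo}; see also \cite{bd4}.)} A $3$-dimensional normal pseudomanifold has $f_1\geq4f_0-10$.

$(b)$ {\rm (Walkup \cite{wa}.)} A triangulated closed connected $3$-manifold other than the sphere has $f_1\geq 4f_0$.
\end{prop}

\begin{prop}\label{hs} {\rm (Bagchi and Datta \cite{bd3}.)}
A combinatorial $k$-manifold with at most $k+8$ vertices and the $\ZZ_2$-homology of $S^k$ is a combinatorial sphere.
\end{prop}

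\begin{prop}\label{adams} {\rm (Adams \cite{ad}.)}
If the $\ZZ_2$-cohomology ring of a finite complex is $\ZZ_2[u]/(u^3)$ with $\deg u>0$, then $\deg u\in\{1,2,4,8\}$.
\end{prop}

\section{Bounds on the number of vertices.}

Let $\mu$ be the largest value of $x(S)$.

\begin{lemma}\label{mu}
$d+2\leq\mu(r+1-\mu)$.
\end{lemma}

\pf Choose $S$ with $x(S)=\mu$. Take $Y\in G(S)$ and put $B=X(S)\cup Y$. Since $G(S)$ is closed, each of the $d+2-\mu$ vertices of $\Lk(S)$ lies in $X(B-y)$ for some $y\in Y$. Hence $d+2-\mu\leq(r-\mu)\mu$. \eop

\noindent{\bf Proof of Theorem \ref{t3}.} Lemma \ref{mu} gives $d+2\leq (r+1)^2/4=(n-d)^2/4$, which is the lower bound. In particular $r\geq3$. The upper bound is the inequality $r\leq d+1$ of Lemma \ref{basic}.

Suppose $n=2d+2=2r$. Then half of all $r$-sets are blocks. Counting blocks inside $(r+1)$-sets gives $\frac r2\binom{2r}{r}\leq2\binom{2r}{r+1}$, that is, $r\leq3$. So $d=2$.

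Suppose $n=2d+1$, so that $r=d$. Let $\varphi$ be the indicator function of the blocks. An $r$-set is either a block or a $(d-1)$-face, and therefore $\Omega\varphi=2-2\varphi$. Thus $\varphi-2/(r+3)$ is a non-zero eigenvector of $\Omega$ with eigenvalue $-2$. By Proposition \ref{johnson} it lies in $E_{r-1}$, and $r$ is even.

It follows that for $2\leq j\leq r$, each $(r-j)$-set lies in exactly $\frac{2}{r+3}\binom{r+1+j}{j}$ blocks. If the odd number $r+3$ is composite, take for $j$ a prime divisor of it; then $3\leq j\leq r$. In the product $(r+2)(r+3)\cdots(r+1+j)$, only the factor $r+3$ is divisible by $j$. So this number of blocks is not an integer, a contradiction. \eop

\section{Small singular sets.}

Fix a facet $\alpha$ of $M$ and put $A=V\setminus\alpha$. For $\sigma\subseteq\alpha$ let $C_\sigma=\Lk(\sigma)[A]$. Thus $C_\alpha=\{\emptyset\}$ and $C_\emptyset=S^{r-2}_r(A)$. A complex is {\em acyclic} if all its reduced homology vanishes.

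\begin{lemma}\label{filt}
Let $\sigma\subsetneq\alpha$, and suppose that $C_\rho$ is acyclic whenever $\sigma\subsetneq\rho\subsetneq\alpha$. Then
$$\tilde H_*(\Lk(\sigma))\cong\tilde H_*(C_\sigma)\oplus\tilde H_*(S^{d-|\sigma|}).$$
\end{lemma}

\pf Filter the chain complex of the pair $(\Lk(\sigma),C_\sigma)$ by the number of vertices that a face has in $\alpha$. The associated graded complex is a direct sum over the non-empty sets $\tau\subseteq\alpha\setminus\sigma$. The summand for $\tau$ is the augmented chain complex of $C_{\sigma\cup\tau}$, shifted up by $|\tau|$. Only $\tau=\alpha\setminus\sigma$ contributes homology. So the homology of the pair is a single copy of $\ZZ_2$ in degree $d-|\sigma|$, detected by the coefficient of the face $\alpha\setminus\sigma$.

The sum of the facets of $\Lk(\sigma)$ is a reduced cycle in which this coefficient is 1. Hence the connecting homomorphism of the pair vanishes, and the lemma follows. \eop

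\noindent{\bf Proof of Theorem \ref{t4}.} By hypothesis, faces with at least $(d+1)/2$ vertices are non-singular. Lemma \ref{filt} and downward induction show that $C_\sigma$ is acyclic for $(d+1)/2\leq|\sigma|\leq d$. By Lemma \ref{alex}, $C_\sigma$ is acyclic if and only if $C_{\alpha\setminus\sigma}$ is. So $C_\sigma$ is acyclic for all $\sigma$ other than $\emptyset$ and $\alpha$. By Lemma \ref{filt}, no face of $\alpha$ is singular. As $\alpha$ was arbitrary, $M$ is a $\ZZ_2$-homology manifold.

Taking $\sigma=\emptyset$ in Lemma \ref{filt}, we see that $M$ has the homology of $S^{r-2}\vee S^d$, where $0<r-2<d$. Poincar\'e duality now gives $d=2(r-2)$ and $H^*(M)\cong\ZZ_2[u]/(u^3)$ with $\deg u=d/2$. The values of $n$ and $\chi(M)$ follow, and Proposition \ref{adams} gives the possible values of $d$. \eop

\section{Fifteen-vertex normal pseudomanifolds.}

In this section $M$ is normal and $(n,d)=(15,8)$, so that $r=6$.

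\begin{lemma}\label{lp}
$M$ has $490$ facets, and the link of every $5$-dimensional face is a $2$-sphere.
\end{lemma}

\pf We work with functions on 6-sets. Let $\varphi=p+\varphi_1+\dots+\varphi_6$ be the indicator function of the blocks, where $p$ is constant and $\varphi_j\in E_j$. Put $w_j=\langle\varphi_j,\varphi_j\rangle$. The eigenvalues in Proposition \ref{johnson} are
$$\begin{array}{c|rrrrrrr}
j&0&1&2&3&4&5&6\\ \hline
DU&63&48&35&24&15&8&3\\
UD&60&45&32&21&12&5&0\\
\Omega&84&-56&35&-20&10&-4&1
\end{array}$$
Put $v=9-\frac12DU\varphi$. If the 6-set $S$ is a face, then $\Lk(S)$ is a connected closed surface with $v(S)$ vertices and $(\Omega\varphi)(S)$ triangles. If $S$ is a block, both numbers are zero. Therefore the function
$$\delta=2(1-\varphi)-v+\tfrac12\Omega\varphi=\tfrac12(DU+\Omega-4)\varphi-7$$
vanishes on blocks and equals $2-\chi(\Lk(S))\geq0$ on faces. From the table,
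$$\delta=\delta_0-6\varphi_1+33\varphi_2+\tfrac{21}{2}\varphi_4,\qquad \delta_0=\tfrac12(143p-14)\geq0.$$
Since $\langle\delta,\varphi\rangle=0$, we get
\begin{equation}\label{e1}
6w_1=p\delta_0+33w_2+\tfrac{21}2w_4.
\end{equation}

Next put $\gamma=v-8(1-\varphi)+2=3+(8-\frac12DU)\varphi$. The components of $\gamma$ in $E_0,E_1,E_2,E_4$ are $3-\frac{47}2p$, $-16\varphi_1$, $-\frac{19}2\varphi_2$ and $\frac12\varphi_4$. For every 5-set $T$, Proposition \ref{lbt}$(a)$ gives
$$(D\gamma)(T)=2f_1(\Lk(T))-8f_0(\Lk(T))+20\geq0.$$
So $\Omega UD\gamma\geq0$. Using the table and then (\ref{e1}), we obtain
$$0\leq\frac{\langle\delta,\Omega UD\gamma\rangle}{5040}
=\delta_0\Big(3-\frac{47}2p\Big)-48w_1-\frac{209}3w_2+\frac18w_4
\leq\delta_0\Big(3-\frac{63}2p\Big).$$
But $p\geq14/143$, so $\frac{63}2p\geq441/143>3$. Hence $\delta_0=0$. A non-negative function with average zero vanishes, so $\delta=0$. Finally, the number of facets is $\frac{14}{143}\binom{15}6=490$. \eop

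Thus the link of every 5-set is a connected combinatorial 3-manifold.

\begin{lemma}\label{cyc}
Let $V=T\sqcup Y\sqcup Z$ be a partition into $5$-sets, and let $N=\Lk(T)$. Then the map $H_2(N[Y])\to H_2(N)$ is zero, and $\beta_2(N[Y])=\tilde\beta_0(N[Z])$.
\end{lemma}

\pf Let $\rho(T,Y)$ be the rank of this map, and put $\beta(T,Y)=\beta_2(N[Y])$. Lefschetz duality gives $H_3(N,N[Y])\cong H^0(N[Z])$. So the exact sequence of the pair yields
$$\beta(T,Y)=\rho(T,Y)+\tilde\beta_0(N[Z]).$$
(If $N$ has no vertex in $Z$, then $N=S^3_5(Y)$ and all three terms vanish.) By Lemma \ref{alex}, $\tilde\beta_0(N[Z])=\beta(Y,Z)$. Permuting $T,Y,Z$ cyclically and adding the three equations, we find $\rho(T,Y)+\rho(Y,Z)+\rho(Z,T)=0$. \eop

\begin{lemma}\label{three}
The link of every $5$-set has the homology of $S^3$.
\end{lemma}

\pf Suppose $N=\Lk(T)$ has $H_2(N)\neq0$, and put $W=V\setminus T$. For every partition $W=Y\sqcup Z$ into 5-sets, Lemma \ref{cyc} embeds $H_2(N)$ in $H_2(N,N[Y])\cong H^1(N[Z])$. Hence
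\begin{equation}\label{e2}
\beta_1(N[Z])\geq1\quad\mbox{for every 5-set }Z\subseteq W.
\end{equation}
All ten points of $W$ are vertices of $N$, since a facet together with a non-vertex would violate (\ref{e2}). No edge of $N$ has link $S^1_3$, since the five vertices of its star would violate (\ref{e2}). So each vertex of $N$ has at least six neighbours. By Proposition \ref{lbt}$(b)$, $N$ has at most five non-edges.

A disconnected $N[Z]$ would give either a vertex with four non-neighbours or six non-edges. So every $N[Z]$ is connected. By Lemma \ref{cyc} and (\ref{e2}), it follows that $\chi(N[Y])\leq0$ for every 5-set $Y\subseteq W$.

The face numbers of $N$ satisfy $f_2=2f_3$ and $f_3=f_1-10$. So the average of $\chi(N[Y])$ is
$$5-\frac{2f_1}9+\frac{f_2}{12}-\frac{f_3}{42}=\frac{5(45-f_1)}{63}\geq0.$$
Therefore $f_1=45$ and every $\chi(N[Y])$ is zero. That is, each $Y$ contains five more triangles than tetrahedra of $N$.

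For a 4-set $R\subseteq W$, let $t(R)$ be the number of triangles of $N$ in $R$, and let $\psi$ be the indicator function of the facets of $N$. We have shown that $U(t/2-\psi-1)=0$. By Proposition \ref{johnson}, $t=2+2\psi$.

Let $c(e)$ be the number of triangles of $N$ through the edge $e$, and let $\tau\subseteq W$ be a 3-set. If $\tau\notin N$, then $(Uc)(\tau)=7\cdot2=14$. If $\tau\in N$, then $(Uc)(\tau)=3+2\cdot3+5\cdot1=14$. Since $U$ is injective, $c$ is the constant $14/3$, which is absurd. So $H_2(N)=0$, and $H_1(N)=0$ by Poincar\'e duality. \eop

\noindent{\bf Proof of Theorem \ref{t2}.} By normality and Lemmas \ref{lp} and \ref{three}, no face of dimension $\geq4$ is singular. By Theorem \ref{t4}, $M$ is a $\ZZ_2$-homology manifold with $\chi(M)=3$. A $k$-dimensional link has at most $k+7$ vertices. Induction on $k$ and Proposition \ref{hs} now show that the links of all non-empty faces are combinatorial spheres. So $M$ is a 15-vertex combinatorial 8-manifold which is not a sphere. By \cite{bk1} it is a manifold like the quaternionic projective plane. \eop

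\section{Sixteen and seventeen vertices.}

In this section we assume that $r=6$ and $n\geq16$. Then $d+2\geq11$, and Lemma \ref{mu} gives $n\in\{16,17\}$ and $\mu\in\{3,4\}$.

\begin{lemma}\label{ext}
Let $B=P\sqcup Y$ be a block and $R$ a set disjoint from $B$. Suppose that for each $v\notin R\cup B$ there is a $5$-set $S$, disjoint from $B+v$, with $X(S)=P$. Then $n-|R|-|P|\leq\mu|Y|$.
\end{lemma}

\pf The second block in $B+v$ is disjoint from $S$, so it contains $P$. Hence the sets $X(B-y)$, $y\in Y$, cover $V\setminus(R\cup P)$. \eop

\begin{lemma}\label{mu4}
$\mu\neq4$.
\end{lemma}

\pf Suppose $\mu=4=x(S)$, and put $R=X(S)$. Then $G(S)$ is a complete bipartite graph on $n-9\geq7$ vertices, with sides $Q_1$ and $Q_2$ say. Its degrees are at most $\mu$, so we may assume that
\begin{equation}\label{e3}
|Q_1|=4,\qquad |Q_2|\geq3,\qquad X(R+u)=Q_1\mbox{ for all }u\in Q_2.
\end{equation}
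Take distinct $u,u'\in Q_2$. By Lemma \ref{basic}$(c)$ there is a block $Q_1\sqcup Y$ disjoint from $R+u+u'$. Lemma \ref{ext} gives $n-8\leq8$, so $n=16$.

Now let $R$ be any 4-set for which (\ref{e3}) holds with some $Q_1,Q_2$. Let $F$ be the graph on the 8-set $V\setminus(R\cup Q_1)$ whose edges are the pairs $Y$ such that $Q_1\cup Y$ is a block. For $u\in Q_2$, the graph $F-u=G(R+u)$ is complete bipartite. So every triple, except possibly $Q_2$ itself, spans an even number of edges. The four triples in a 4-set span an even number of edges in total, so there is no exception. Thus $F$ is complete bipartite. Its degrees are at most 4, so $F=K_{4,4}$.

Let $\mathcal R$ be the family of 4-sets $R$ such that the graph of non-edges of $\Lk(R)$ contains a $K_{4,4}$. We have just seen that $Q_1\in\mathcal R$, so $\mathcal R\neq\emptyset$. This graph has twelve vertices and degrees at most 4, so its $K_{4,4}$ is unique. Let $\pi(R)$ be the set of the four remaining vertices.

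If $R\in\mathcal R$, then (\ref{e3}) holds for the two sides of its $K_{4,4}$, taken in either order. By the previous paragraph both sides belong to $\mathcal R$, and $\pi$ sends both to $R$. So every member of the finite non-empty family $\mathcal R$ has two preimages in $\mathcal R$. This is impossible. \eop

The next lemma is a special case of the classification in \cite{ff}. We include a direct proof.

\begin{lemma}\label{eight}
Let $G$ be a closed family of triples on an $8$-set, with each pair in at most three members. Then $G$ is complete tripartite, with parts of sizes $3,3,2$.
\end{lemma}

\pf Call the number of members through a pair its codegree. The codegrees of the three pairs in a member add up to 8, so they are $3,3,2$. In particular no codegree is 1. Choose a member $\{v,a_0,b_0\}$ in which $a_0b_0$ has codegree 2.

Let $\Gamma$ be the graph of the pairs that form a member with $v$, and let $\Gamma(y)$ be the neighbourhood of $y$. Then $\Gamma$ has no triangle, and a triple avoiding $v$ belongs to $G$ exactly when it spans a single edge of $\Gamma$. So non-adjacent vertices $y,y'$ have codegree $|\Gamma(y)\triangle\Gamma(y')|$.

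The sets $A=\Gamma(b_0)$ and $B=\Gamma(a_0)$ are disjoint independent triples. Let $z$ be the seventh vertex of $\Gamma$, with $i$ neighbours in $A$ and $j$ in $B$. The codegrees of $za_0$ and $zb_0$ are $3+i-j$ and $3+j-i$, and $i+j\leq3$. Hence $i=j\leq1$.

If $a\in A-a_0$ is not adjacent to $z$, then $\Gamma(a)$ is a subset of $B$ of size at least 2. So $aa_0$ has codegree at most 1, and therefore $\Gamma(a)=B$. The same holds with $A$ and $B$ interchanged. If $i=j=1$, the two neighbours of $z$ would now have codegree 4. So $z$ is isolated, and $G$ is complete tripartite with parts $A$, $B$, $\{v,z\}$. \eop

\begin{lemma}\label{big}
There is no $M$ with $r=6$ and $n\geq16$.
\end{lemma}

\pf By Lemma \ref{mu4}, $\mu=3$. Take $S$ with $x(S)=3$, and put $R=X(S)$. Apply Lemma \ref{eight} to $G(S)$, after deleting one point if $n=17$. We get disjoint sets $Q_1$, $Q_2$, $Q_3=\{w,w'\}$ of sizes $3,3,2$ such that $X(R+y+z)=Q_1$ for all $y\in Q_2$ and $z\in Q_3$.

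Fix $u\in Q_2$. We claim that, for some $u'\in Q_2-u$, a member $Y$ of $G(R+u+w)$ avoids both $u'$ and $w'$. If $n=16$, then by Lemma \ref{eight} only one pair meets all members of this family, while there are two choices of $u'$. If $n=17$, apply Lemma \ref{eight} to the members avoiding $w'$; they have no common point. This proves the claim.

The block $Q_1\sqcup Y$ is disjoint from the four 5-sets $R+y+z$ with $y\in\{u,u'\}$ and $z\in Q_3$. Each vertex outside $R$ is missed by one of these sets. So Lemma \ref{ext} gives $n-6\leq9$, a contradiction. \eop

\section{Fourteen-vertex complementary pseudomanifolds.}

In this section, up to the end of Lemma \ref{fourteen}, we assume $(n,d)=(14,7)$, so that $r=6$. For $T\subseteq V$, let $b(T)$ be the number of blocks containing $T$, and let $n_i(T)$ be the number of blocks meeting $T$ in exactly $i$ points.

\begin{lemma}\label{count}
There are $429$ blocks. Moreover, there are numbers $e(v)$, $v\in V$, either all in $\ZZ$ or all in $\frac12+\ZZ$, with the following properties, where $e(T)=\sum_{v\in T}e(v)$.
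\begin{enumerate}
\item[$(a)$] $e(V)=6$, $b(v)=189-12e(v)$ and $b(uv)=75-5e(u)-5e(v)$.
\item[$(b)$] $b(R)$ is divisible by $3$ for every $4$-set $R$.
\item[$(c)$] For a block $A$, the numbers $n_i=n_i(A)$ satisfy $n_1=52+2e(A)$, $n_3=280-2n_1$, $n_4=140-\frac32n_1$ and $n_5=8$.
\end{enumerate}
\end{lemma}

\pf Each non-face of size 7 contains exactly two blocks, and exactly one of two complementary 7-sets is a non-face. Apply this to the 7-sets containing a given $t$-set $T$ and to their complements. We get
\begin{equation}\label{e4}
8n_t(T)+n_{t-1}(T)+(8-t)n_0(T)=2\binom{14-t}{7-t}.
\end{equation}
For $t=0$ this gives 429 blocks. For $t=2$ it becomes $12b(uv)=5(b(u)+b(v))-990$. So $b(u)+b(v)\equiv6\pmod{12}$ for all $u\neq v$. Hence the numbers $b(v)$ are all congruent to 9, or all congruent to 3, modulo 12. Their sum is $6\cdot429$, and $(a)$ follows.

For a 4-set $R$, let $s_i$ be the sum of $b$ over the $i$-subsets of $R$. By inclusion and exclusion, (\ref{e4}) reads $8b(R)-3s_3+4(429-s_1+s_2)=240$. Here $s_1=756-12e(R)$, $s_2=450-15e(R)$, and $e(R)$ is an integer. This proves $(b)$.

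For a block $A$ we have $n_0=0$, $n_5=8$ and $n_6=1$. Let $t_i$ be the number of non-faces of size 7 meeting $A$ in $i$ points. Then $2t_i=(i+2)n_i+(7-i)n_{i-1}$ and $t_i+t_{6-i}=\binom6i\binom8{7-i}$. The cases $i=1,2,3$ give
$$3n_1+2n_4=280,\qquad 5n_1+4n_2+3n_3+6n_4=1680,\qquad 4n_2+5n_3=1400.$$
Hence $n_2=\frac52n_1$, and $n_3$, $n_4$ are as stated. Finally,
$$1446-6n_1=\sum_i in_i=\sum_{a\in A}b(a)=1134-12e(A),$$
which gives the value of $n_1$. \eop

We shall get a contradiction from the bound $n_1(A)\geq56$. This would be immediate if all two-dimensional links were strongly connected. Lemmas \ref{x4}--\ref{euler} deal with the links that are not.

\begin{lemma}\label{x4}
$x(S)\leq4$ for every $5$-set $S$.
\end{lemma}

\pf Suppose $P=X(S)$ has five elements, and let $R=V\setminus(S\cup P)$. By Lemma \ref{basic}$(c)$, $P+v$ is a block for each $v\in R$. So the blocks disjoint from $P$ are the sets $R\cup Y$, where $Y$ runs over the edges of a complete bipartite graph on $S$. Let $W$ be its smaller side, so that $1\leq|W|\leq2$.

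The 3-dimensional complex $\Lk(R)$ contains $S^3_5(P)$. A facet $F$ of $\Lk(R)$ meeting $W$ lies in $W\cup P$. It has at most two vertices in $P$, because each triangle in $P$ already lies in two facets. So $|W|=2$, and every such $F$ contains $W$. But then, for $w\in W$, the triangle $F-w$ lies in only one facet. \eop

Consequently, for every 4-set $R$, the 10-vertex complex $\Lk(R)$ has the following properties, which we use freely.
\begin{itemize}
\item Each vertex has at most four non-neighbours.
\item There is no subcomplex $S^3_5$.
\item The number of non-edges, which is $b(R)$, is divisible by 3.
\end{itemize}

\begin{defn}{\rm
A {\em frame} is a partition $(S,P,Q)$ of $V$ into sets of sizes $5,4,5$ such that $X(S)=P$. Equivalently, $S^2_4(P)\subseteq\Lk(Q)$.}
\end{defn}

We attach the following notation to a frame. Put $L=\Lk(P)$ and $Z=X(Q)\subseteq S$. The graph $G(S)$ is complete bipartite on $Q$ and is not a star. Let $Q_1$ and $Q_2$ be its sides, with $|Q_1|=3$ and $|Q_2|=2$. Its six edges are the non-edges of $L$ inside $Q$. So each vertex of $Q_2$ has at most one non-neighbour in $S$. Let $C$ be the set of vertices in $S$ that have a neighbour (in $L$) in $Q_1$.

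Since $\Lk(Q)$ has at least five vertices, its triangles outside $S^2_4(P)$ form a non-empty weak pseudomanifold $\Lambda$. It has no edge inside $P$, so it has at least three vertices in $S$. As $V(\Lambda)\cap S=S\setminus Z$, we get $|Z|\leq2$. If $|Z|=2$, then $\Lambda$ is either $S^2_4((S\setminus Z)+p)$ with $p\in P$, or a bipyramid with equator on $S\setminus Z$. We then say that the frame has {\em type} I or {\em type} II respectively.

Call a frame {\em thin} if $Z\neq\emptyset$ and $S\setminus Z$ contains at most one non-edge of $\Lambda$. Frames of types I and II are thin. For a thin frame, Lemma \ref{alex} describes $L[S]$ as follows.
\begin{itemize}
\item Its tetrahedra are the sets $S-z$ with $z\in Z$.
\item It has at most one triangle that is not a face of these tetrahedra. This {\em extra triangle} can occur only if $|Z|=1$, and it then contains $Z$.
\item Its non-edges are the complements in $S$ of the triangles of $\Lambda[S]$.
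\end{itemize}

\begin{lemma}\label{split}
For a thin frame, $L$ is the union of two $3$-dimensional weak pseudomanifolds $L_1$, $L_2$ with no common triangle, such that $V(L_i)\subseteq S\cup Q_i$ and the tetrahedra of $L[S]$ belong to $L_2$.

Moreover, $|C|\geq3$. If $s\in C$ does not lie in an extra triangle belonging to $L_1$, then $(Q_1-y)+s\in L$ for all $y\in Q_1$; in particular, $s$ is adjacent to all of $Q_1$.
\end{lemma}

\pf Let $F_i$ be the mod 2 sum of the facets of $L$ meeting $Q_i$. No facet meets both $Q_1$ and $Q_2$, and $\partial F_i$ is a 2-cycle of $L[S]$. The extra triangle lies in no such cycle, as its edges through $Z$ lie in no other triangle of $L[S]$. The union of the tetrahedra of $L[S]$ is contractible. So adding some of these tetrahedra to $F_i$ produces a 3-cycle, whose support we call $L_i$.

The cycle $L+L_1+L_2$ involves at most two tetrahedra, so it is zero. Thus $L_1$ and $L_2$ partition the facets of $L$. Being cycles, they are weak pseudomanifolds with no common triangle. If $L[S]$ has two tetrahedra, they share a triangle and so lie in the same $L_i$.

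Suppose the tetrahedra of $L[S]$ lie in $L_1$. Then $L_2$ has at most one triangle in $S$. Write $Q_2=\{q,q'\}$. At most one triangle of $\Lk_L(q)$ avoids $q'$, so this link is an $S^2_4$. Then $q$ has five non-neighbours, which is impossible. So the tetrahedra lie in $L_2$, and $L_1[S]$ has no triangle except possibly the extra one.

Now $V(L_1)=C\cup Q_1$ and $L_1\neq S^3_5$, so $|C|\geq3$. A vertex $s\in C$ has at least four neighbours in $L_1$, hence a neighbour $s'\in S$. Under the stated assumption, the link of the edge $ss'$ in $L_1$ has all its vertices in $Q_1$. So it is $S^1_3(Q_1)$. \eop

\begin{lemma}\label{typeI}
There is no frame of type {\rm I}.
\end{lemma}

\pf Suppose $(S,P,Q)$ is one. Write $Z=\{a,u\}$, $S_1=S\setminus Z$, $\Lambda=S^2_4(S_1+p)$ and $Q_2=\{q,q'\}$.

\smallskip\noindent{\em Step} 1: {\em the structure of $L$.} The complex $L$ has six non-edges inside $Q$, one (namely $au$) inside $S$, and $3(5-|C|)$ between $Q_1$ and $S$. The total number is divisible by 3. So $q$ and $q'$ have exactly one non-neighbour each in $S$, say $w$ and $w'$ respectively.

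If $w=w'$, then the link of $w$ in $L_2$ lies in $S$, giving at least four tetrahedra in $L[S]$. So $w\neq w'$. The link of the edge $qq'$ is then $S^1_3(\tau)$, where $\tau=S\setminus\{w,w'\}$. Hence $\Lk_L(q)$ is the bipyramid with equator on $\tau$ and apexes $q',w'$. Similarly $\Lk_L(q')$ is the bipyramid with the same equator and apexes $q,w$. So all pairs in $S$ other than $ww'$ are edges. Therefore $\tau=S_1$, and we may assume $w=u$, $w'=a$.

Each of $a$ and $u$ now has two non-neighbours outside $Q_1$, so $a,u\in C$. If $|C|=3$, then the link of $u$ in $L_1$ has only four vertices, so $Q_1+u$ is a facet of $L$. Taking the complement,
\begin{equation}\label{e5}
|C|=3\ \Longrightarrow\ S_1+q+q'+a\mbox{ is a block}.
\end{equation}

\noindent{\em Step} 2: {\em two more frames.} By Step 1, $\Lk(P+a)$ contains $S^2_4(S_1+q)$. Thus
$$(S^*,P^*,Q^*)=(Q_1+u+q',\ S_1+q,\ P+a)$$
is a frame. It has $Z^*=\{u,q'\}$, so it is thin and has no extra triangle. Interchanging the two strong components of $\Lk(Q)$ gives another frame of type I,
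$$(S^\sharp,P^\sharp,Q^\sharp)=((P-p)\cup Z,\ S_1+p,\ Q).$$
We mark the objects attached to these frames by $*$ and $\sharp$.

Let $O$ be the one of $Q_1^\sharp$, $Q_2^\sharp$ that does not contain $q$. Then $O\subseteq S^*$. For $y\in O$, the set $P^\sharp+q+y=P^*+p+y$ is a block. So in $L^*$ the vertex $p\in Q^*$ is adjacent to no vertex of $O$. Since $|O|\geq2$, this forces $p\in Q_1^*$, and then $O\cap C^*=\emptyset$ by Lemma \ref{split}. As $|C^*|\geq3$, we get $O=Q_2^\sharp$ and $C^*=S^*\setminus O$. Thus $q\in Q_1^\sharp$. By symmetry $q'\in Q_1^\sharp$, and so $q'\in C^*$.

For $v\in Q_2^*$ we have $v\in S^\sharp$, and $P^*+p+v=P^\sharp+q+v$ is a block. As $q\in Q_1^\sharp$, this gives $v\notin C^\sharp$. Hence $|C^\sharp|=3$. Also $a\in C^\sharp$ by Step 1, so $a\in Q_1^*$.

Interchanging the roles of the two frames of type I gives $|C|=3$. By (\ref{e5}), $P^*+q'+a$ is a block. So $q'\in C^*$ is not adjacent in $L^*$ to $a\in Q_1^*$. This contradicts Lemma \ref{split}. \eop

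\begin{lemma}\label{euler}
If $Q$ is a $5$-subset of a block, then $\chi(\Lk(Q))\leq2$.
\end{lemma}

\pf The complex $\Lk(Q)$ has $v\leq8$ vertices. Let its strong components have $v_1,\dots,v_k$ vertices. They share no edges, and each has Euler characteristic at most 2. So $\chi(\Lk(Q))\leq v-\sum(v_i-2)$.

Suppose $\chi(\Lk(Q))\geq3$. Then there are exactly two components. One has four vertices, the other has four or five, and they share at most one vertex. So there is a frame $(S,P,Q)$ with $Z\neq\emptyset$ in which $\Lambda$ is an $S^2_4$ or a bipyramid, with at most one vertex in $P$. This frame is thin and is not of type II. By Lemma \ref{typeI}, $Z$ is a single vertex $a$.

The link of $a$ in $L$ has at least five vertices. If $a$ had at most one neighbour in $S$, it could not be a vertex of $L_2$, and its link in $L_1$ would have at most four vertices. So $a$ has at least two neighbours in $S$. In other words, $\Lambda[S]$ has at most two triangles. Therefore $\Lambda$ is a bipyramid with an equatorial vertex in $P$.

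Let $s,s'$ be its apexes, and let $F$ be the pair of the other two equatorial vertices. The non-edges of $L[S]$ are $as$ and $as'$, and the extra triangle is $F+a$.

\smallskip\noindent{\em Case} 1. $a\notin V(L_2)$. Then $a$ is adjacent to neither vertex of $Q_2$, and $\Lk_L(a)$ is a bipyramid on $F\cup Q_1$. So there is at most one non-edge between $F$ and $Q_1$. By Lemma \ref{split}, each of $s,s'$ is adjacent to all or none of $Q_1$. The remaining non-edges of $L$ are six inside $Q$, two inside $S$, and two between $Q_2$ and $S$. So the number of non-edges is congruent to 10 or 11 modulo 3, a contradiction.

\smallskip\noindent{\em Case} 2. $a\in V(L_2)$. Then the link of $a$ in $L_2$ is $S^2_4(F\cup Q_2)$. Hence the extra triangle belongs to $L_2$, and
$$(S^*,P^*,Q^*)=(Q_1+s+s',\ F\cup Q_2,\ P+a)$$
is a frame with $Z^*=\{s,s'\}$. By Lemma \ref{typeI} it has type II. So $L^*$ has no non-edge inside $S^*$. By Lemma \ref{split} and divisibility by 3, it has none between $Q_2^*$ and $S^*$ either.

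The edge $ss'$ lies in no triangle of $L^*[S^*]$, so its link in $L^*$ is $S^1_3(Q_1^*)$. Taking complements, $(Q_1\cup Q_2^*)+w$ is a block for each $w\in Q_1^*$. If $a\notin Q_2^*$, a choice of $w\neq a$ would give a block that is disjoint from $S$ and does not contain $P$. So $a\in Q_2^*$ and $Q_1^*\subseteq P$.

The link of $s'$ in $L_2^*$ is a bipyramid on $Q_1\cup Q_2^*$. It has $Q_1$ as a face, so its non-edge is not $Q_2^*$. Hence it has a triangle $Q_2^*+y$ with $y\in Q_1$. The corresponding block is $(Q_1^*\cup(Q_1-y))+s$. Since $Q_1^*\subseteq P$, we get $(Q_1-y)+s\notin L$. By Lemma \ref{split}, $s\notin C$. In the same way $s'\notin C$, and so $C=F+a$.

Now $s$ and $s'$ each have the four non-neighbours $Q_1+a$, and hence no others. The vertices of $F+a$ are adjacent to each other and to all of $Q$. So $L$ has exactly $6+4+4=14$ non-edges, again a contradiction. \eop

\begin{lemma}\label{fourteen}
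There is no $M$ with $(n,d)=(14,7)$.
\end{lemma}

\pf For a 5-set $S$, let $f(S)$ be the number of blocks disjoint from $S$. This is the number of triangles in $\Lk(S)$, so
$$f(S)=2\big(9-x(S)-\chi(\Lk(S))\big).$$
For a block $A$, Lemmas \ref{euler} and \ref{basic}$(b)$ give
$$n_1(A)=\sum_{a\in A}f(A-a)\geq 6\cdot14-2\cdot14=56.$$
By Lemma \ref{count}$(c)$, $e(A)\geq2$ for every block $A$. Put $E=\sum_v e(v)^2$. For each vertex $u$, Lemma \ref{count}$(a)$ now gives
\begin{eqnarray}
0\ \leq\ \sum_{A\ni u}(e(A)-2)&=&(e(u)-2)b(u)+\sum_{v\neq u}e(v)b(uv)\nonumber\\
&=&72+108e(u)-2e(u)^2-5E.\label{e6}
\end{eqnarray}
In particular $e(u)>-1$.

\smallskip\noindent{\em Case} 1. The $e(v)$ are integers. They are then non-negative with sum 6, so some 5-set $S$ has $e(S)\geq5$. A block $A$ disjoint from $S$ has $e(A)\leq1$, a contradiction.

\smallskip\noindent{\em Case} 2. The $e(v)$ lie in $\frac12+\ZZ$. Since $e(V)=6$, some $u$ has $e(u)=-\frac12$. Then (\ref{e6}) gives $E\leq\frac72$. So every $e(v)$ is $\pm\frac12$, and hence $e(v)=\frac12$ for all $v\neq u$. Thus $n_1(A)=56$ for the 195 blocks through $u$, and $n_1(A)=58$ for the other 234. It follows that $\sum_An_1(A)\equiv4\pmod8$.

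Count the pairs $(S,A)$ and the triples $(S,A,B)$, where $A$ and $B$ are blocks disjoint from the 5-set $S$. By Lemma \ref{count}$(c)$,
$$\sum_Sf(S)=429\cdot56,\qquad
\sum_Sf(S)^2=\sum_A\sum_i\binom{i+2}5n_i(A)=\sum_A\big(1344-11n_1(A)\big).$$
So $\sum_Sf(S)(f(S)-2)\equiv4\pmod8$. But $f(S)$ is even, so each term of this sum is divisible by 8. \eop

\noindent{\bf Proof of Theorem \ref{t1}.} By Proposition \ref{known} we may assume $d\geq7$ and $n\geq d+7$. If $n=d+7$, then $r=6$ and $n\geq14$, and Lemmas \ref{big} and \ref{fourteen} leave only $(n,d)=(15,8)$. Otherwise $d=7$ and $n\geq15=2d+1$. This is excluded by Theorem \ref{t3}, since $d\neq2$ and $d+3=10$ is not a prime. \eop

\end{document}
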